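\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Sharp Range of Log-Concavity]{The Sharp Range of Log-Concavity in Powers of Infinite Series Close to $(1-z)^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(z)=\sum_n a_nz^n$ satisfy $a_n\ge1$ and $f(r)\le C/(1-r)$ for $0\le r<1$. Zhang showed that the first $A^{k^{1/3}}$ coefficients of $f^k$ are log-concave, for some $A>1$. We prove that the earliest index at which log-concavity can fail is asymptotic to $(2\pi)^{-1/6}\sqrt{Ck}\,(C/(C-1))^{k/3}$. For the series $\sum_n\sigma_{-1}(n)z^n$ of Hong and Zhang, the first failure is asymptotic to $2^{k-1}\sqrt k$. Combining explicit estimates with two published finite computations, we also prove the conjecture of Heim and Neuhauser that the Nekrasov--Okounkov polynomial $Q_n$ is log-concave, and hence unimodal, for every $n$.
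\end{abstract}

\maketitle

\section{Introduction}

A sequence of non-negative numbers $(a_n)$ is \textbf{log-concave at $n$} if $a_n^2\ge a_{n-1}a_{n+1}$, and \textbf{log-concave} if this holds at every interior index. The same words apply to a polynomial or series through its coefficients. A positive log-concave sequence is \textbf{unimodal}: it rises and then falls. For a series $f$, write $a_{n,k}$ for the coefficient of $z^n$ in $f^k$, and put
$$N_k(f):=\min\{n\ge1:\ a_{n,k}^2<a_{n-1,k}a_{n+1,k}\}\in\mathbb N\cup\{\infty\}.$$

Odlyzko and Richmond \cite{OR} proved that $N_k(f)=\infty$ for large $k$ if $f$ is a polynomial with non-negative coefficients whose first two and last two coefficients are positive. Interest in infinite series comes from the Nekrasov--Okounkov polynomials $Q_n$, which by \cite{NO} have both a hook length formula and the generating function
\begin{equation}\label{eq:NO}
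\sum_{n\ge0}Q_n(x)z^n=\prod_{m\ge1}(1-z^m)^{-x-1}=e^{(x+1)h(z)},\qquad h(z):=\sum_{n\ge1}\sigma_{-1}(n)z^n.
\end{equation}
Here $\sigma_{-1}(n)=\sum_{d\mid n}1/d$. Heim and Neuhauser \cite{HN1} conjectured that $Q_n$ is always unimodal. The following stronger form is recorded in \cite{HZ,HN2}.

\begin{conjecture}\label{conj}
The polynomial $Q_n$ is log-concave for every $n$.
\end{conjecture}

Hong and Zhang \cite{HZ} reduced unimodality for large $n$ to the exponential growth of $N_k(h)$, and suggested on numerical grounds that the base $2$ is admissible. Zhang \cite{Z} proved exponential growth with any base below $\sqrt{\pi^2/(\pi^2-6)}=1.59\ldots$, and so obtained unimodality for large $n$. For the D'Arcais polynomials $Q_n(x-1)$, Abdesselam \cite{Ab} proved log-concavity at typical indices and Tripathi \cite{Tr} near the top degree, in both cases for large $n$. However, Starr \cite{St} showed that it can fail at the index $2$; see also \cite{CHS}. To our knowledge, Conjecture \ref{conj} was open even for large $n$.

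Following \cite{Z}, call $f=\sum a_nz^n$ \textbf{$1$-lower bounded} if all $a_n\ge1$. For $C>1$, let $\cF_C$ be the set of $1$-lower bounded series with
$$f(r)\le\frac{C}{1-r}\quad(0\le r<1),\qquad\text{and put}\qquad B:=\frac{C}{C-1}.$$
The main theorem of \cite{Z} states that $N_k(f)>A^{k^{1/3}}$ for some $A>1$, provided that $f\in\cF_C$ and its first three derivatives obey analogous bounds. Our main theorem replaces this by an exponential range which is asymptotically exact.

\begin{theorem}\label{thm:main}
Fix $C>1$. As $k\to\infty$,
$$\min_{f\in\cF_C}N_k(f)=(1+o(1))\,(2\pi)^{-1/6}\sqrt{Ck}\;B^{k/3}.$$
\end{theorem}

An exponential range was previously known under the additional hypothesis
\begin{equation}\label{eq:Z}
0\le C(n+1)-(a_0+\dots+a_n)\le D(n+1)^\alpha\qquad(n\ge0)
\end{equation}
with $\alpha<1$, for which \cite{Z} gives $N_k(f)>k^{-2}B^{k/(2+\alpha)}$ when $k$ is large. For a $1$-lower bounded series, \eqref{eq:Z} implies $f\in\cF_C$ and $a_n=O((n+1)^\alpha)$. These two consequences suffice for a longer range, and the base cannot be improved.

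\begin{theorem}\label{thm:alpha}
Fix $C>1$ and $\alpha\in[0,1]$.
\begin{enumerate}
\item[(a)] If $f\in\cF_C$ and $a_n\le D(n+1)^\alpha$ for all $n$, then for all $k\ge k_0$,
$$N_k(f)\ge c\,k^{(1+2\alpha)/(4+2\alpha)}B^{k/(2+\alpha)},$$
where $c>0$ and $k_0$ depend only on $C,D,\alpha$.
\item[(b)] There is a $1$-lower bounded series satisfying \eqref{eq:Z} with $D=2(C-1)$ for which
$$\lim_{k\to\infty}N_k(f)^{1/k}=B^{1/(2+\alpha)}.$$
\end{enumerate}
\end{theorem}

Taking $\alpha=1$ shows that the base $B^{1/3}$ in Theorem \ref{thm:main} is optimal even for one fixed series with $a_0+\dots+a_n\le C(n+1)$. For the series $h$ we locate the first failure.

\begin{theorem}\label{thm:sigma}
As $k\to\infty$, we have $N_k(h)=(1+o(1))\,2^{k-1}\sqrt k$.
\end{theorem}

So the base $2$ suggested by Hong and Zhang works for all large $k$, and no larger base does. Finally, we prove Conjecture \ref{conj}.

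\begin{theorem}\label{thm:NO}
For every $n$, the Nekrasov--Okounkov polynomial $Q_n$ is log-concave, and hence unimodal.
\end{theorem}

The proof of Theorem \ref{thm:NO} quotes two published finite computations, from \cite{HN2} and \cite{HZ}. They are stated in Section \ref{sec:NO}, and we have not repeated them. Neither is needed for sufficiently large $n$, or for the other theorems.

We use the saddle point method of \cite{OR}, and we split $(1-z)^{-1}$ off from $f$ as in \cite{Z}. The exponential range comes from treating the whole arc $|\theta|\le k(1-r)$ as the major arc. Beyond it, $f^k$ is smaller than its maximum by a factor of order $B^{-k}$, and this loss can be matched by examples.

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:alpha}}\label{sec:main}

Implied constants may depend on $C$ and on other fixed parameters, but not on $f$, $k$ or $n$.

Let $f\in\cF_C$, $r\in(0,1)$ and $L=1/(1-r)$. Let $X$ be a random variable with $\PP(X=j)=a_jr^j/f(r)$. Denote its mean by $\mu$, its variance by $\sigma^2$, and its characteristic function by $\varphi(\theta)=f(re^{i\theta})/f(r)$. The sum $S$ of $k$ independent copies of $X$ has variance $V=k\sigma^2$ and distribution
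$$P_m=a_{m,k}r^m/f(r)^k.$$
The sequences $(P_m)$ and $(a_{m,k})$ are log-concave at the same indices. Put $\Delta_m=2P_m-P_{m-1}-P_{m+1}$. By the AM--GM inequality, $\Delta_m\ge0$ implies log-concavity at $m$. For the converse direction we use the identity
\begin{equation}\label{eq:identity}
P_{m-1}P_{m+1}-P_m^2=-P_m\Delta_m+(P_{m-1}-P_m)(P_{m+1}-P_m).
\end{equation}

Since $f$ is $1$-lower bounded, $X$ is a mixture. With probability $p=L/f(r)\in[1/C,1]$ it is a geometric variable of mean $rL$ and variance $rL^2$, and otherwise it is some non-negative integer variable $Y$. Write $\gamma$ and $\chi$ for the two characteristic functions. Then
\begin{equation}\label{eq:mixture}
\varphi=p\gamma+(1-p)\chi,\qquad|\gamma(\theta)|=\bigl(1+4rL^2\sin^2\tfrac\theta2\bigr)^{-1/2},\qquad|\varphi|\le1-\frac{1-|\gamma|}{C}.
\end{equation}
With $r'=(1+r)/2$ we have $r/r'\le\min(2r,e^{-1/(2L)})$. Hence, for $j=1,2,3$,
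$$\E X^j\le\frac{f(r')}{f(r)}\,\sup_{m\ge1}m^j(r/r')^m\ll rL^j.$$
The geometric component gives matching lower bounds for the mean and variance, so
\begin{equation}\label{eq:moments}
\mu\asymp rL,\qquad\sigma^2\asymp rL^2,\qquad\E|X-\mu|^3\ll rL^3.
\end{equation}

As $r$ runs through $(0,1)$, the mean $\mu$ takes every positive value. Given $n\ge2$, choose $r$ with $|k\mu-n|\le1$. Then $rL=L-1\asymp n/k$, and so $kr\asymp\min(n,k)$. Define
$$\Phi(\theta)=\varphi(\theta)^ke^{-in\theta},\qquad\theta_0=\min(\pi,k/L),$$
$$T=\frac1{2\pi}\int_{\theta_0<|\theta|\le\pi}(2-2\cos\theta)\Phi(\theta)\,d\theta,\qquad U=\int_{\theta_0<|\theta|\le\pi}|\Phi(\theta)|\,d\theta.$$

\begin{lemma}\label{lem:major}
Suppose that $\min(n,k)\to\infty$. Uniformly in $f\in\cF_C$, for $j=0,1,2$,
\begin{equation}\label{eq:llt}
\int_{|\theta|\le\theta_0}|\theta|^j\,\bigl|\Phi(\theta)-e^{-V\theta^2/2}\bigr|\,d\theta=o(V^{-(j+1)/2}),
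\end{equation}
and
\begin{equation}\label{eq:Delta}
\Delta_n=(1+o(1))(2\pi)^{-1/2}V^{-3/2}+T.
\end{equation}
If moreover $U=o(1/V)$ and $\Delta_n\le-cV^{-3/2}$ for a fixed $c>0$, then $f^k$ is eventually not log-concave at $n$.
\end{lemma}

\begin{proof}
It is enough to argue along an arbitrary sequence of triples $(f,k,n)$. By \eqref{eq:moments}, both $V$ and $V\theta_0^2$ tend to infinity, and the Lyapunov ratio $k\E|X-\mu|^3/V^{3/2}$ is $O((kr)^{-1/2})$. Thus $\Phi(x/\sqrt V)\to e^{-x^2/2}$ for each fixed $x$.

Put $x=\theta\sqrt V$. For $|\theta|\le\min(\pi,4/L)$, \eqref{eq:mixture} gives $|\Phi|\le e^{-c_1x^2}$ with a constant $c_1>0$. The range $4/L<|\theta|\le\theta_0$ is empty unless $r>1/5$. On this range \eqref{eq:mixture} gives $|\Phi|\le e^{-c_2k}$, while $|x|\ll k^{3/2}$. Dominated convergence now proves \eqref{eq:llt}.

Fourier inversion and \eqref{eq:llt} give \eqref{eq:Delta}, and also
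$$P_n=(1+o(1))(2\pi V)^{-1/2}+O(U),\qquad P_{n\pm1}-P_n=o(1/V)+O(U).$$
Under the last hypotheses of the lemma, the first term on the right of \eqref{eq:identity} is positive and $\gg V^{-2}$, and the second is $o(V^{-2})$.
\end{proof}

If $\theta_0=\pi$, then $T=U=0$. Otherwise $L>k/\pi$, so for large $k$ we have $n\asymp kL$ and $V\asymp kL^2$. In this case, for $\theta_0<|\theta|\le\pi$,
\begin{equation}\label{eq:minor}
|\gamma(\theta)|\ll\frac1{L|\theta|}\le\frac1k,\qquad|\varphi(\theta)|\le1-p+p|\gamma(\theta)|\le\frac1B+O\Bigl(\frac1k\Bigr).
\end{equation}
Apply this to $k-2$ of the factors of $\varphi^k$, and Parseval's identity to the other two. We obtain
\begin{equation}\label{eq:U}
|T|\le U\ll B^{-k}\sum_j\PP(X=j)^2\le B^{-k}\max_j\PP(X=j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:alpha}(a)]
The hypothesis gives $\max_j\PP(X=j)\ll L^{\alpha-1}$. By \eqref{eq:Delta} and \eqref{eq:U}, there are constants $n_0$ and $c'>0$ such that $\Delta_n>0$ whenever $n,k\ge n_0$ and either $\theta_0=\pi$ or $k^{3/2}L^{2+\alpha}\le c'B^k$. Since $n\asymp kL$ when $\theta_0<\pi$, this covers all $n\ge n_0$ in the claimed range.

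For $m\le n_0$, the multinomial theorem gives
$$a_{m,k}=a_0^{k-m}\frac{(ka_1)^m}{m!}\bigl(1+O(1/k)\bigr).$$
So for $1\le n<n_0$ we have $a_{n,k}^2/(a_{n-1,k}a_{n+1,k})=1+1/n+O(1/k)$, which exceeds $1$ for large $k$.
\end{proof}

Every $f\in\cF_C$ satisfies $a_j\le eC(j+1)$, as one sees by taking $r=j/(j+1)$. The case $\alpha=1$ therefore gives
\begin{equation}\label{eq:crude}
\min_{f\in\cF_C}N_k(f)\gg\sqrt k\,B^{k/3}.
\end{equation}
To find the constant we evaluate $T$ at this scale. Let $w_m$ be the probability that $k$ independent copies of $Y$ have sum $m$.

\begin{lemma}\label{lem:critical}
If $n\asymp\sqrt k\,B^{k/3}$, then $V^{-3/2}\asymp B^{-k}$ and
$$\Delta_n=(2\pi)^{-1/2}V^{-3/2}+(1-p)^k(2w_n-w_{n-1}-w_{n+1})+o(B^{-k}).$$
\end{lemma}

\begin{proof}
The first claim follows from $V\asymp n^2/k$. For $\theta_0<|\theta|\le\pi$, \eqref{eq:minor} gives
$$|\varphi^k-(1-p)^k\chi^k|\le k|\gamma|(1-p+p|\gamma|)^{k-1}\ll\frac{kB^{-k}}{L|\theta|}.$$
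So replacing $\varphi^k$ by $(1-p)^k\chi^k$ changes $T$ by $O(kB^{-k}/L)$. Extending the resulting integral to $[-\pi,\pi]$ changes it by $O(\theta_0^3B^{-k})$. Both errors are $o(B^{-k})$ because $L$ is exponentially large. The full integral equals $(1-p)^k(2w_n-w_{n-1}-w_{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound.} Fix $\varepsilon>0$, and let
$$d=\Bigl\lceil(1+\varepsilon)(2\pi)^{-1/6}\sqrt{C/k}\,B^{k/3}\Bigr\rceil,\qquad f(z)=\frac1{1-z}+(C-1)(d+1)\Bigl(1+\frac1d\Bigr)^dz^d.$$
The maximum of $(1-r)f(r)$ is $C$, attained at $r=d/(d+1)$. Hence $f\in\cF_C$. At this value of $r$ we have $p=1/C$, $Y=d$, $\mu=d$ and $\sigma^2=d(d+1)/C$. Take $n=kd-1$, so that $w_{n+1}=1$. Lemma \ref{lem:critical} gives
$$\Delta_n=\bigl((1+\varepsilon)^{-3}-1+o(1)\bigr)B^{-k}.$$
Also $U\ll B^{-k}=o(1/V)$. By Lemma \ref{lem:major}, $N_k(f)<kd$ for large $k$. As $\varepsilon$ is arbitrary, the upper bound follows.

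\emph{Lower bound.} For each $k$ let $f$ attain the minimum, let $n=N_k(f)$, and choose $r$ with $k\mu=n$. By \eqref{eq:crude} and the upper bound, Lemma \ref{lem:critical} applies. Since $\Delta_n<0$,
\begin{equation}\label{eq:forced}
(2\pi)^{-1/2}V^{-3/2}\le(1-p)^k(w_{n-1}+w_{n+1})+o(B^{-k}).
\end{equation}
The left side is of order $B^{-k}$, whereas $1-p\le1/B$ and $w_{n-1}+w_{n+1}\le1$. It follows that
$$p=1/C+O(1/k),\qquad\max_mw_m\gg1.$$
We show that these two facts determine $V$ asymptotically.

The function $u(t)=\log\bigl((1-e^{-t})f(e^{-t})\bigr)$ never exceeds $\log C$. At $t_0=-\log r\sim1/L$ it equals $-\log p=\log C-O(1/k)$. We have $u'(t_0)=rL-\mu$, and $u''=O(L^2)$ on $[t_0/2,2t_0]$ by \eqref{eq:moments}. Taylor's formula at the points $t_0\pm t_0/\sqrt k$ therefore gives $\mu-rL=O(L/\sqrt k)$. Hence $\mu\sim L$ and $\E Y-rL=o(L)$.

Next, $\E Y^3\le\E X^3/(1-p)\ll L^3$. If $\Var Y>0$, the Berry--Esseen theorem gives
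$$1\ll\max_mw_m\ll L^3k^{-1/2}(\Var Y)^{-3/2}.$$
So $\Var Y=o(L^2)$ in every case. Consequently
$$\sigma^2=prL^2+(1-p)\Var Y+p(1-p)(\E Y-rL)^2\sim L^2/C,$$
and $V\sim n^2/(Ck)$. The right side of \eqref{eq:forced} is at most $(1+o(1))B^{-k}$. Solving for $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}(b)]
For $\nu\ge1$ put $e_\nu=\max(1,\lfloor\alpha(\nu-\sqrt\nu)\rfloor)$. This sequence is non-decreasing, and $e_\nu\le\nu$. Let $s_0=0$, and let $s_1<s_2<\cdots$ list the multiples of $2^{e_\nu}$ in $[2^\nu,2^{\nu+1})$ for $\nu=1,2,\dots$. Define
$$f(z)=\frac1{1-z}+g(z),\qquad g(z)=(C-1)\sum_{j\ge1}(s_j-s_{j-1})z^{s_j}.$$
If $s_j\le n<s_{j+1}$, then
$$R_n:=C(n+1)-(a_0+\dots+a_n)=(C-1)(n+1-s_j).$$
In particular $0<R_n\le(C-1)2^{e_\nu}$ for $n\in[2^\nu,2^{\nu+1})$, and \eqref{eq:Z} holds with $D=2(C-1)$. Part (a) gives $\liminf N_k(f)^{1/k}\ge B^{1/(2+\alpha)}$.

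Fix $\beta>B^{1/(2+\alpha)}$, and take $L=\beta^k$ and $r=1-1/L$. Suppose that $N_k(f)>M:=\lfloor2k^2L\rfloor$ for arbitrarily large $k$. It suffices to derive a contradiction. Let $\nu=\lfloor\log_2(L/k^2)\rfloor$ and $d=2^{e_\nu}$, so that $2\le d\le L/k^2$ and $d=L^{\alpha+o(1)}$. We estimate
$$\Sigma:=-\sum_{m\equiv1\ (\mathrm{mod}\ d)}\Delta_m=\frac1d\sum_{l=0}^{d-1}(2\cos\theta_l-2)e^{-i\theta_l}\varphi(\theta_l)^k,\qquad\theta_l=\frac{2\pi l}d,$$
in two ways. Here $P_m=0$ for $m<0$.

We have $R_n\ll n/k^2$ for $n\ge\sqrt L$, and $R_n\ll\sqrt L$ otherwise. Thus
$$g(r)=(C-1)L-(1-r)\sum_nR_nr^n=(C-1)L+O(L/k^2).$$
Every $s_j\ge2^\nu$ is divisible by $d$, so $g(re^{i\theta_l})=g(r)+O(2^\nu)$. For $l\ne0$ we also have $|1-re^{i\theta_l}|^{-1}\ll d$, and hence $\varphi(\theta_l)=1/B+O(k^{-2})$. The weights $(2\cos\theta_l-2)e^{-i\theta_l}$ are bounded, vanish at $l=0$, and have average $1$ or $2$. Therefore
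\begin{equation}\label{eq:Sigma}
\Sigma\ge(1-o(1))B^{-k}.
\end{equation}

For an upper bound, note that $f\in\cF_C$ gives $\E e^{-kX/L}\ll1/k$ and $\E e^{X/(2L)}\ll1$. By Markov's inequality,
$$\PP(S\le2L)\le(O(1/k))^k,\qquad\PP(S\ge k^2L-1)\le e^{-k^2/2+O(k)}.$$
So the indices $m\notin[L,k^2L]$ contribute $o(B^{-k})$ to $\Sigma$.

For $0\le m\le M$, the sequence $\log a_{m,k}$ is concave. Since $1\le a_{m,k}\le4(CM)^k$, its values lie in $[0,O(k^2)]$. It follows that $P_{m+1}/P_m=1+O(k^2/L)$ for $L/2\le m\le3k^2L/2$. For $m\in[L,k^2L]$, identity \eqref{eq:identity} and the bound $d\le L/k^2$ now give
$$-\Delta_m\le O\Bigl(\frac{k^4}{L^2}\Bigr)P_m,\qquad P_m\ll\frac{P_m+\dots+P_{m+d-1}}d.$$
Summing over $m\equiv1\pmod d$ yields $\Sigma\le O(k^4d^{-1}L^{-2})+o(B^{-k})$. As $dL^2=\beta^{(2+\alpha)k+o(k)}$, this contradicts \eqref{eq:Sigma}.
\end{proof}

\section{Proof of Theorem \ref{thm:sigma}}

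From now on $\zeta=\pi^2/6$ and $f(z)=h(z)/z$. Since $\sum_{m\le x}\sigma_{-1}(m)\le\zeta x$, we have $f\in\cF_\zeta$. Also $N_k(h)=N_k(f)+k$. The product in \eqref{eq:NO} gives
\begin{equation}\label{eq:lambert}
h(z)=\sum_{d\ge1}\frac{z^d}{d(1-z^d)},\qquad h(-z)=3h(z^2)-h(z)-h(z^4).
\end{equation}
Put $F(\tau)=h(e^{-\tau})$. The transformation law of Dedekind's eta function reads
\begin{equation}\label{eq:eta}
F(\tau)=\frac\zeta\tau+\frac12\log\frac\tau{2\pi}-\frac\tau{24}+F\Bigl(\frac{4\pi^2}\tau\Bigr)\qquad(\re\tau>0).
\end{equation}

We keep the notation of Section \ref{sec:main}, with $C=\zeta$, $k\mu=n$ and $r=e^{-t}$. By Theorem \ref{thm:main}, it suffices to consider $B^{k/3}\le n\le2^k\sqrt k$. Then $L\sim1/t$ and $\log L\asymp k$. Differentiating \eqref{eq:eta} gives $\mu\sim1/t$ and $\sigma^2\sim1/t^2$, so $V\sim n^2/k\le4^k$. We split the integrals $T$ and $U$ into two parts.

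\emph{The arc around $\pi$.} Let $|\theta|\le\theta_0=k/L$ and $\tau=t-i\theta$. Then $\re(1/\tau)\gg L/k^2$, so \eqref{eq:eta} gives $F(j\tau)=\zeta/(j\tau)+O(k)$ for $j=1,2,4$. By \eqref{eq:lambert},
$$h(-e^{-\tau})=\tfrac14h(e^{-\tau})\bigl(1+O(k^2/L)\bigr).$$
Hence $\Phi(\pi+\theta)=(-1)^{n+k}4^{-k}\Phi(\theta)(1+o(1))$ uniformly. By \eqref{eq:llt}, this arc contributes
$$(1+o(1))(-1)^{n+k}4^{1-k}(2\pi V)^{-1/2}$$
to $T$, and $O(4^{-k}V^{-1/2})$ to $U$.

\emph{The remaining arcs.} Let $\theta$ be at distance more than $\theta_0$ from $\pi\mathbb Z$, and let $z=re^{i\theta}$. The $d$th term of the series in \eqref{eq:lambert} has modulus at most $1/(d^2t)$. So the terms with $d>100$ total at most $1/(100t)$. A term with $d\le100$ is $O(L/k)$ unless $d\theta$ lies within $\theta_0$ of $2\pi\mathbb Z$.

For each exceptional $d\le100$, the number $\theta/2\pi$ is within $\theta_0/2\pi$ of a fraction with denominator $d$. Since $\theta_0\to0$, all these fractions are equal. Their reduced denominator is at least $3$, by the choice of $\theta$, and it divides every exceptional $d$. The exceptional terms thus total at most $\zeta/(9t)$, and
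$$|\varphi(\theta)|\le\frac19+\frac1{100\zeta}+o(1)<\frac18.$$
The bound $\sigma_{-1}(j)\le1+\log j$ gives $\max_j\PP(X=j)\ll k/L$. As in \eqref{eq:U}, these arcs contribute $O(8^{-k}k/L)=o(4^{-k}V^{-1/2})$ to both $T$ and $U$.

Altogether $U=o(1/V)$, and \eqref{eq:Delta} becomes
$$\Delta_n=(2\pi)^{-1/2}V^{-3/2}\Bigl(1+(-1)^{n+k}\frac{n^2}{4^{k-1}k}+o(1)\Bigr).$$
Fix $\varepsilon\in(0,1)$ and let $k$ be large. Then $\Delta_n>0$ for $n\le(1-\varepsilon)2^{k-1}\sqrt k$. By Lemma \ref{lem:major}, log-concavity fails at the first $n\ge(1+\varepsilon)2^{k-1}\sqrt k$ with $n+k$ odd. This proves Theorem \ref{thm:sigma}. \qed

\section{Proof of Theorem \ref{thm:NO}}\label{sec:NO}

We use the following published results. The first two are finite computations.
\begin{enumerate}
\item[(A)] $Q_n$ is log-concave for $n\le1500$ (Heim and Neuhauser \cite[Section 3.1]{HN2}).
\item[(B)] $N_k(h)\ge3595$ for $k=11,12,13$. The table at the end of \cite{HZ} gives the values $3595$, $7259$ and $14787$.
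\item[(C)] A product of log-concave polynomials with positive coefficients is log-concave (Hoggar \cite{Ho}).
\item[(D)] If a polynomial $P(x)$ has non-negative log-concave coefficients with no internal zeros, then $P(x+1)$ is log-concave (Brenti \cite{Br}).
\end{enumerate}

We treat the low coefficients of $Q_n$ directly, and deduce the others from the log-concavity of powers of $f$. The second step uses a convolution inequality from \cite{HZ} and, as suggested in \cite{HN2}, fact (D). Both steps need explicit estimates for $F$, which come from \eqref{eq:eta}. This modular symmetry was also applied to the powers of $h$ by Starr \cite{St2,St}.

Throughout this section,
$$0<t\le\frac1{15},\qquad\Lambda=\frac\zeta t,\qquad\Xi(\tau)=F\Bigl(\frac{4\pi^2}\tau\Bigr),\qquad G(\tau)=\frac{\tau F(\tau)}\zeta.$$
By \eqref{eq:lambert}, $F(t)\le\Lambda$. Let $\ell=\log G$, using the principal branch near $G=1$.

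\begin{lemma}\label{lem:near}
Let $\tau=t(1+iy)$ with $0\le y\le1$. Then $t^j|\Xi^{(j)}(\tau)|<10^{-20}$ for $0\le j\le3$, and $|t\ell'(t)|\le0.11$. Moreover,
$$\frac{F(\tau)}{F(t)}=\frac{\exp\bigl(ity\,\ell'(t)+\rho(y)\bigr)}{1+iy},\qquad\text{where}\quad|\re\rho(y)|\le\frac{y^2}{50},\quad|\im\rho(y)|\le\frac{y^3}{150}.$$
\end{lemma}

\begin{proof}
On the disc $|\tau'-\tau|\le t/2$ we have $\re(1/\tau')\ge1/(8t)$, so $|\Xi(\tau')|\le F(\pi^2/(2t))\le2e^{-74}$. Cauchy's estimate gives the first claim. By \eqref{eq:eta},
$$G(\tau)=1+\frac\tau{2\zeta}\log\frac\tau{2\pi}-\frac{\tau^2}{24\zeta}+\frac{\tau\,\Xi(\tau)}\zeta.$$
We have $t\le|\tau|\le\sqrt2/15$ and $0\le\arg\tau\le\pi/4$. Therefore
\begin{align*}
|G-1|&\le\frac{|\tau|}{2\zeta}\Bigl(\log\frac{2\pi}{|\tau|}+\frac\pi4\Bigr)+0.0003\le0.15,\\
t|G'|&\le\frac t{2\zeta}\Bigl(\log\frac{2\pi}t-1+\frac\pi4\Bigr)+0.0004\le0.089,\\
t^2|G''|,\ t^3|G'''|&\le\frac t{2\zeta}+0.0003\le0.021.
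\end{align*}
The formulas
$$\ell'=\frac{G'}G,\qquad\ell''=\frac{G''}G-\ell'^2,\qquad\ell'''=\frac{G'''}G-3\frac{G''}G\ell'+2\ell'^3$$
then give $t|\ell'|\le0.105$, $t^2|\ell''|\le0.04$ and $t^3|\ell'''|\le0.04$ on the whole segment. Apply Taylor's formula to $\rho(y)=\ell(\tau)-\ell(t)-ity\,\ell'(t)$. For the imaginary part, note that the quadratic term is real.
\end{proof}

\begin{lemma}\label{lem:far}
For $t\le\theta\le\pi$,
$$|F(t+i\theta)|\le0.83F(t),\qquad\re F(t+i\theta)\le F(t)-0.3\Lambda.$$
\end{lemma}

\begin{proof}
Let $r=e^{-t}$ and $z=re^{-i\theta}$. Then $|1-z|^2=(1-r)^2(1+v)$, where
$$v=\frac{\sin^2(\theta/2)}{\sinh^2(t/2)}\ge0.999.$$
Since $h(z)-z/(1-z)$ has non-negative coefficients,
\begin{align*}
F(t)-|F(t+i\theta)|&\ge\frac r{1-r}-\Bigl|\frac z{1-z}\Bigr|=\frac{1-(1+v)^{-1/2}}{e^t-1}\ge\frac{0.282}t\ge0.17\Lambda,\\
F(t)-\re F(t+i\theta)&\ge\frac r{1-r}-\re\frac z{1-z}=\frac{\coth(t/2)}2\cdot\frac v{1+v}\ge\frac{0.499}t\ge0.3\Lambda.
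\end{align*}
Now use $F(t)\le\Lambda$.
\end{proof}

The next lemma handles the major arc in both steps.

\begin{lemma}\label{lem:laplace}
Let $K,K'\ge0$ and $W=K+2K'\ge94$. For $0\le y\le1$ let
$$H(y)=\omega(y)\exp\Bigl(K\bigl(iy-\log(1+iy)\bigr)-\frac{K'y^2}{1+iy}+R(y)\Bigr),$$
where $\omega$ and $R$ are continuous, $|\omega-1|\le0.07$, $|\re R|\le Ky^2/50$ and $|\im R|\le Ky^3/150$. Then
$$\int_0^1y^2\re H(y)\,dy\ge\tfrac12W^{-3/2}.$$
\end{lemma}

\begin{proof}
Write the exponential as $M(y)e^{i\psi(y)}$, where $\psi$ is the imaginary part of the exponent. Then
$$|\psi|\le K(y-\arctan y)+\frac{K'y^3}{1+y^2}+\frac{Ky^3}{150}\le\frac{Wy^3}2.$$
Hence $\re H\ge M(\cos\psi-0.07)\ge M(0.93-W^2y^6/8)$.

Put $s^2=y^2/(1+y^2)\le1/2$. We have $\frac12\log(1+y^2)\ge s^2/2+s^4/4$ and $y^2\le s^2+2s^4$. It follows that
$$e^{-0.52Wy^2}\le M(y)\le e^{-0.48Ws^2}.$$
The lower bound gives
$$0.93\int_0^1y^2M\,dy\ge0.93\cdot0.999\cdot\frac{\sqrt\pi}4(0.52W)^{-3/2}\ge1.09\,W^{-3/2}.$$
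Next, $y^8\,dy=s^8(1-s^2)^{-11/2}\,ds$, and $(1-s^2)^{-11/2}\le4^{11s^2/2}\le e^{0.09Ws^2}$ for $s^2\le1/2$. Therefore
$$\frac{W^2}8\int_0^1y^8M\,dy\le\frac{W^2}8\int_0^\infty s^8e^{-0.39Ws^2}\,ds=\frac{105\sqrt\pi}{256\cdot0.39^{9/2}}\,W^{-5/2}\le51\,W^{-5/2}.$$
Finally, $1.09-51/94>1/2$.
\end{proof}

Recall that $a_{m,k}=[z^m]f^k$, and let $c_{n,k}=[z^n]h^k=a_{n-k,k}$.

\begin{lemma}\label{lem:vertical}
For every $k\ge55$, the sequence $(a_{m,k})_{0\le m\le32k}$ is log-concave.
\end{lemma}

\begin{proof}
By truncation, (C) also applies to initial segments of series with positive coefficients. Every $k\ge55$ is a sum of integers from $\{11,12,13\}$. So by (B) and (C), the sequence $(a_{m,k})_{0\le m\le3582}$ is log-concave. This proves the lemma for $k\le111$.

Let $k\ge112$ and argue by induction. Applying (C) to $f^{\lfloor k/2\rfloor}f^{\lceil k/2\rceil}$ handles the segment $0\le m\le16(k-1)$. It remains to prove that $(c_{n,k})_n$ is log-concave at each $n$ with $17k-16\le n\le33k$.

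We have $n/15\ge1.11k$. By Lemma \ref{lem:near} and the intermediate value theorem, there is a $t\le1/15$ with
$$nt=k\bigl(1-t\ell'(t)\bigr).$$
This $t$ satisfies $t\ge0.89k/n>1/38$. The numbers $u_m=c_{m,k}e^{-mt}F(t)^{-k}$ satisfy
$$\pi(2u_n-u_{n-1}-u_{n+1})=\re\int_0^\pi(2-2\cos\theta)\Bigl(\frac{F(t+i\theta)}{F(t)}\Bigr)^ke^{in\theta}\,d\theta.$$
For $\theta=ty\le t$, Lemma \ref{lem:near} shows that the integrand is $t^2y^2H(y)$. Here $H$ is as in Lemma \ref{lem:laplace}, with $K=k$, $K'=0$, $R=k\rho$ and $\omega=(2-2\cos ty)/(ty)^2$. Using Lemma \ref{lem:far} for $\theta\ge t$, we obtain
$$\pi(2u_n-u_{n-1}-u_{n+1})\ge\tfrac12t^3k^{-3/2}-2\pi\cdot0.83^k.$$
For $k\ge112$ we have $2\pi k^{3/2}\,0.83^k<7\cdot10^{-6}$, while $t^3/2>9\cdot10^{-6}$. So the right side is positive, and the AM--GM inequality finishes the proof.
\end{proof}

Let $A_{n,k}$ be the coefficient of $x^k$ in $Q_n(x)$. By \eqref{eq:NO},
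\begin{equation}\label{eq:A}
k!\,A_{n,k}=[z^n]\,h^ke^h,\qquad Q_n(x)=\sum_{j=0}^n\frac{c_{n,j}}{j!}(x+1)^j.
\end{equation}

\begin{lemma}\label{lem:horizontal}
If $n\ge1500$, $k\ge1$ and $n\ge17k+400$, then $A_{n,k}^2\ge A_{n,k-1}A_{n,k+1}$.
\end{lemma}

\begin{proof}
Put $\kappa=k-1$ and $K=\kappa+3/2$. Choose $t\le1/15$ with
\begin{equation}\label{eq:saddle}
nt=K+\Lambda+\frac t{24}-\kappa t\ell'(t).
\end{equation}
Such a $t$ exists. Indeed, the right side tends to infinity as $t\to0$, and at $t=1/15$ it is at most $1.11\kappa+26.2<n/15$. Let $W=K+2\Lambda$. By \eqref{eq:saddle},
$$n\zeta=nt\Lambda\le1.11(K+\Lambda)\Lambda\le1.11\,W^2/4.$$
Since $n\ge1500$, this gives $W\ge94$.

Let $u_j=j!\,A_{n,j}\,e^{-nt-F(t)}F(t)^{-j}$. With $\tau=t+i\theta$, Cauchy's formula and \eqref{eq:A} give
\begin{align*}
J&:=\pi F(t)^2(2u_k-u_{k-1}-u_{k+1})\\
&\phantom{:}=-\re\int_0^\pi\bigl(F(\tau)-F(t)\bigr)^2\Bigl(\frac{F(\tau)}{F(t)}\Bigr)^\kappa e^{F(\tau)-F(t)+in\theta}\,d\theta.
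\end{align*}
For $\theta=ty\le t$, \eqref{eq:eta} yields
\begin{equation}\label{eq:diff}
F(\tau)-F(t)=-\frac{i\Lambda y}{1+iy}+\frac12\log(1+iy)-\frac{ity}{24}+\Xi(\tau)-\Xi(t).
\end{equation}
The terms after the first have total modulus at most $0.503y$, and $\Lambda\ge15\zeta$. Hence
$$-\bigl(F(\tau)-F(t)\bigr)^2=\frac{\Lambda^2y^2}{(1+iy)^2}(1+\eta)^2,\qquad|\eta|\le\frac{0.503\sqrt2}\Lambda\le0.03.$$
Now substitute \eqref{eq:diff} in the exponential, use Lemma \ref{lem:near} for the $\kappa$th power, and write
$$-\frac{iy}{1+iy}=-iy-\frac{y^2}{1+iy}.$$
The total power of $1+iy$ is $-\kappa-2+\frac12=-K$. By \eqref{eq:saddle}, the terms linear in $y$ in the exponent add up to $iKy$. So the integrand, including the minus sign, equals $\Lambda^2y^2H(y)$. Here $H$ is as in Lemma \ref{lem:laplace}, with
$$K'=\Lambda,\qquad R=\kappa\rho,\qquad\omega=(1+\eta)^2e^{\Xi(\tau)-\Xi(t)}.$$

For $\theta\ge t$, Lemma \ref{lem:far} bounds the modulus of the integrand by
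$$4\Lambda^2\,0.83^\kappa e^{-0.3\Lambda}\le4\Lambda^2e^{-0.15(W-3/2)}.$$
Since $t=\zeta/\Lambda\ge2\zeta/W$, we conclude that
$$J/\Lambda^2\ge\zeta W^{-5/2}-4\pi e^{0.225}e^{-0.15W}.$$
For $W\ge94$ we have $W^{5/2}e^{-0.15W}<0.07$, while $\zeta/(4\pi e^{0.225})>0.1$. Thus $J>0$, and so $u_k^2>u_{k-1}u_{k+1}$. This means that $A_{n,k}^2>\frac{k+1}kA_{n,k-1}A_{n,k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NO}]
Let $1\le k\le n-1$. By (A) and Lemma \ref{lem:horizontal}, we may assume that $1500<n<17k+400$. Then $k\ge65$.

Let $k\le j\le n-1$. Since $n-(j-1)\le32(j-1)$, Lemma \ref{lem:vertical} shows that $(c_{m,j-1})_{j-1\le m\le n}$ is positive and log-concave. Set $c_{m,j-1}=0$ for all integers $m<j-1$. Then for all $a,b\ge1$,
$$c_{n,j-1}\,c_{n-a-b,j-1}\le c_{n-a,j-1}\,c_{n-b,j-1}.$$
Multiplying by $\sigma_{-1}(a)\sigma_{-1}(b)$ and summing gives $c_{n,j-1}c_{n,j+1}\le c_{n,j}^2$. As $(1/j!)$ is log-concave too, the polynomial
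$$P(x)=\sum_{j=k-1}^n\frac{c_{n,j}}{j!}x^j$$
is log-concave, and it has no internal zeros. By (D), $P(x+1)$ is log-concave. By \eqref{eq:A}, $P(x+1)$ and $Q_n(x)$ have the same coefficients in degrees at least $k-1$. Hence $A_{n,k}^2\ge A_{n,k-1}A_{n,k+1}$.
\end{proof}

For sufficiently large $n$, the last proof uses Lemma \ref{lem:vertical} only for large exponents, where it already follows from Theorem \ref{thm:main}. That case is therefore independent of the computations (A) and (B).

\end{document}
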